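# Orbifold complexity is additive up to a square-root error, and the square root is necessary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Petronio proved an additivity formula for the complexity of 3-orbifolds under ordinary and cyclic connected sums. For vertex connected sums he obtained only bounds with multiplicative errors exponential in the number of summands. We show that if a decomposition has $m$ vertex sums, and its summands have total spine complexity $T$, then the error in the additivity formula lies between $m$ and $8\sqrt{mT}+6m$. The lower bound is attained for every $m$, and the upper bound is optimal up to an absolute factor.

## 1. Introduction

All 3-orbifolds are connected, orientable and locally orientable, and closed unless stated otherwise. Such an orbifold $X$ is a pair $(M,G)$, where $G$ is a trivalent graph in a 3-manifold $M$, possibly with circle components. Each edge or circle carries an order $p\ge2$. The orders at a vertex are $(2,2,p)$, or $(2,3,p)$ with $p\le5$.

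A *standard ball* is a ball meeting $G$ in nothing, in an unknotted arc, or in an unknotted Y. A compact polyhedron is *simple* if the link of every point embeds in the complete graph $K_4$. Points with link $K_4$ are its *true vertices*. A *spine* of $X$ is a simple polyhedron $P\subset M$, transverse to $G$, such that the complement of a regular neighbourhood of $P$ consists of standard balls.

Petronio's complexity $c(X)$ is the minimum, over all spines $P$, of the number of true vertices plus $p-1$ for each point of $P\cap G$ of order $p$. Put
$$t(X)=\text{least number of true vertices of a spine},\qquad w(X)=\sum_{\text{edges and circles}}(p-1).$$
Then $c(X)=t(X)+w(X)$; see (F1) below. The term $w$ is read off the abstract labelled graph. The term $t$ does not depend on the orders, and is the graph complexity of [HHMP].

### Previous results

Connected sums are *ordinary*, *cyclic* or *vertex* sums according as the summing sphere meets $G$ in 0, 2 or 3 points. We use Petronio's standing hypothesis:

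**(H)** $X$ contains no bad 2-suborbifold, and every spherical 2-suborbifold of $X$ separates.

By [P2], such an $X$ is an *efficient* connected sum of irreducible orbifolds $X_1,\dots,X_n$, and the summands and the types of the sums are unique. Efficient means that no summand is the identity element for a sum in which it takes part. The identity for vertex sums is the trivial theta graph in $S^3$.

Petronio [P1, Theorems 0.4 and 0.5] proved two results. If there is no vertex sum, then
$$c(X)=\sum_i c(X_i)-\Omega,\qquad\text{where }\ \Omega=\sum_i w(X_i)-w(X). \tag{1}$$
(In this case $\Omega$ is his correction term $\sum_p\nu(p)(p-1)$.) In general,
$$4^{-(n-1)}\sum_i c(X_i)\ \le\ c(X)\ \le\ 6^{\,n-1}\sum_i c(X_i). \tag{2}$$

Pervova–Petronio [PP] and Pervova–Petronio–Sasso [PPS] later determined exactly when $t$ is additive under ordinary and cyclic sums of arbitrary pairs. They do not treat vertex sums, for which (2) is, to my knowledge, the best published estimate.

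### New results

**Theorem A.** *Let $X$ satisfy (H) and be the efficient connected sum of irreducible orbifolds $X_1,\dots,X_n$, with $m$ sums of vertex type. Put $T=\sum_i t(X_i)$ and $\delta=t(X)-T$, so that*
$$c(X)=\sum_i c(X_i)-\Omega+\delta .$$
*Then*
$$m\ \le\ \delta\ \le\ 8\sqrt{mT}+6m .$$

Thus (1) holds if and only if there is no vertex sum. Also $t(X)/T\to1$ whenever $m/T\to0$. We always have $m\le T$, by (F3) below, so $\delta\le14\sqrt{mT}$.

**Theorem B.** *There are irreducible orbifolds $Y_r$ $(r\ge1)$ and $H$, with underlying space $S^3$, all orders 2, $t(Y_r)=6r^2$ and $t(H)=1$, and there is an absolute constant $\kappa>0$, such that:*

1. *For all $r,m\ge1$, some efficient vertex sum of $m+1$ copies of $Y_r$ has $\Omega=3m$ and $\delta\ge\kappa\sqrt{mT}$.*
2. *For $1\le m\le r^2$, some efficient vertex sum of $Y_r$ and $m$ copies of $H$ has $\delta=m$.*

*All these sums satisfy (H).*

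In particular, the largest value of $\delta$ for a single vertex sum with $T\le N$ has order exactly $\sqrt N$. So (1) cannot be extended to vertex sums by a correction depending only on the number and orders of the sums. I do not determine the best constant in front of $\sqrt{mT}$.

Both constants in (2) improve for every $n\ge2$.

**Corollary C.** *Under the hypotheses of Theorem A,*
$$\frac1n\sum_i c(X_i)\ \le\ \max_i c(X_i)\ \le\ c(X)\ \le\ 5\sum_i c(X_i),$$
*and the factor $1/n$ is optimal.*

**Sources of the methods.** Cutting a spine along a normal surface is due to Matveev [M]. Lemma 4.1 adapts the breadth-first argument of Lipton and Tarjan [LT]. Joining spines along theta graphs and flips follows an idea of Martelli and Petronio [MP]. Bounding the number of tetrahedra by hyperbolic volume is due to Thurston [Th]; see also [STT]. Theorem B(1) rests on a stability analysis of that bound.

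## 2. Preliminaries

A *$k$-pointed sphere* is a 2-sphere meeting $G$ transversely in $k$ points. It is *essential* if it bounds no standard ball. A pair is *reduced* if every $k$-pointed sphere with $k\le2$ bounds a standard ball; in particular, there is then no 1-pointed sphere. This is called $(0,1,2)$-irreducible in [HHMP]. Irreducible orbifolds are reduced.

A *triangulation* of $(M,G)$ is a triangulation of $M$, with multiple and self-adjacencies allowed, whose 1-skeleton contains $G$. Its dual 2-skeleton is a spine with one true vertex per tetrahedron. We use four known facts.

**(F1)** *$c(X)=t(X)+w(X)$.*

This is the argument of [P1, Lemma 2.1]. A spine meets every edge and circle. If it meets one of them more than once, it can be punctured at an intersection point without creating true vertices.

**(F2)** *A reduced pair with $t>0$ has a triangulation with $t$ tetrahedra* ([P1, §2]; stated in this form in [PPS, §1]; see also [HHMP, §3]).

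If $G$ is nonempty and has no circles, the vertices of this triangulation are exactly those of $G$. Indeed, an extra vertex $u$ would be joined to a different vertex by an edge, which we can choose in $G$ if $u\in G$. Deleting the dual region would give a spine with fewer true vertices.

**(F3)** *The only reduced pair with $t=0$ whose graph has a vertex is the trivial theta graph in $S^3$* [HHMP, §§1 and 3]. This pair has no essential 3-pointed sphere, since with orders 2 it is a spherical, hence irreducible, orbifold.

**(F4)** *The invariant $t$ is additive under ordinary sums, and under cyclic sums of pairs without 1-pointed spheres* ([PP]; see [PPS, Theorem 1.1]).

**Lemma 2.1.** *A vertex sum $Z=Z_0\#Z_1$ is reduced if and only if $Z_0$ and $Z_1$ are.*

*Proof.* Let $\Sigma$ be the summing sphere. Each $Z_j$ is one side of $\Sigma$ together with a cap containing a vertex.

Suppose $Z$ is reduced. A sphere in $Z_j$ with at most two marked points can be moved off the cap, and then bounds a standard ball in $Z$. That ball cannot contain $\Sigma$, because every sphere inside it meets $G$ an even number of times. So the ball lies in $Z_j$.

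Suppose $Z_0$ and $Z_1$ are reduced. Let $S\subset Z$ be a sphere with at most two marked points, isotoped to meet $\Sigma$ in as few circles as possible.

If $S\cap\Sigma\ne\emptyset$, then $S$ has at least two innermost discs, so one of them, $D$, has at most one marked point. The circle $\partial D$ also bounds a disc $E\subset\Sigma$ with at most one marked point. The sphere $D\cup E$ bounds a standard ball in some $Z_j$. This ball contains no vertex, so it misses the interior of the cap. Pushing $D$ across it reduces $S\cap\Sigma$, a contradiction.

Hence $S$ lies in some $Z_j$, where it bounds a standard ball that again misses the cap. ∎

## 3. Each vertex sum costs at least one

**Proposition 3.1.** *If a reduced pair $Z$ is a vertex sum $Z_0\#Z_1$ along an essential sphere $\Sigma$, then $t(Z)\ge t(Z_0)+t(Z_1)+1$.*

*Proof.* By parity, each side of $\Sigma$ contains a vertex of $G$. So $t(Z)>0$ by (F3), and (F2) gives a triangulation with $t(Z)$ tetrahedra.

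We first isotope $\Sigma$ to a normal surface, keeping it transverse to $G$. Haken's normalization uses two kinds of move.

* *Compression along a disc $D$ disjoint from $G$.* There is no 1-pointed sphere, so $\partial D$ cuts an unmarked disc $E$ off $\Sigma$. The sphere $D\cup E$ bounds a ball missing $G$. Replacing $E$ by $D$ is therefore an isotopy of the required kind.
* *Isotopy across a bigon, removing two intersections with an edge.* This edge is not in $G$, since otherwise the move would produce a 1-pointed sphere.

So we may assume that $\Sigma$ is normal. It is not a vertex link, so it contains a quadrilateral.

Remove small neighbourhoods of the vertices of the triangulation, and cut along $\Sigma$. Each tetrahedron falls into product regions between parallel normal discs, together with either one truncated tetrahedron or, if it contains quadrilaterals, two truncated prisms. In each piece take the standard polyhedron separating the normal discs on its boundary from one another:

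* a middle disc in a product region;
* three sheets meeting along an arc in a prism;
* the usual dual polyhedron, with one true vertex, in a truncated tetrahedron.

These fit together to form a simple polyhedron. Its complement in the cut manifold is a collar of the boundary, which $G$ meets in collar lines. After coning off the boundary spheres, it is a spine of $Z_0\sqcup Z_1$. Its true vertices correspond to the tetrahedra without quadrilaterals, and there are at most $t(Z)-1$ of these. ∎

## 4. The square-root upper bound

### 4.1 Separating three points in a sphere

Let $L$ be a triangulation of $S^2$, with loops and multiple edges allowed. Suppose it has $F$ triangles and three distinct marked vertices $x_1,x_2,x_3$. By Euler's formula it has $F/2-1$ unmarked vertices.

A *separator* is a set of vertices that induces a connected subgraph and meets every edge path between two different marked vertices. It may contain marked vertices.

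**Lemma 4.1.** *The least number $s$ of unmarked vertices in a separator satisfies $s+1\le\sqrt{2F}$.*

*Proof.* Let $d$ be the graph distance from $x_1$. Let $h\ge0$ be maximal such that $x_2$ and $x_3$ lie in one component of the subgraph induced on $\{d\ge h\}$. For $0\le j\le h$, let $U_j$ be the vertex set of the component of $\{d\ge j\}$ containing them, and put
$$A_j=U_j\cap\{d=j\}.$$
Then $A_0=\{x_1\}$. For $j\ge1$, the set $A_j$ consists of the vertices of $U_j$ having a neighbour outside $U_j$, and each of them has a neighbour in $A_{j-1}$.

Every path from $x_1$ to $x_2$ or $x_3$ meets every $A_j$. By maximality of $h$, every path from $x_2$ to $x_3$ meets $A_h$.

*Each $A_j$ induces a connected subgraph.* Let $j\ge1$. Both $U_j$ and its complement induce connected subgraphs, since every vertex outside $U_j$ descends to $x_1$ without entering $U_j$. Consider the normal curve that crosses once each edge joining $U_j$ to its complement. Its two sides are connected, so on the sphere it is a single circle. Following it, the $U_j$-ends of the crossed edges trace a walk whose vertex set is $A_j$.

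*For each $j$, some separator consists of $A_j$ and at most $2(h-j)$ further vertices.* If $x_2$ or $x_3$ lies in $A_h$, add a path descending from it to $A_j$.

Otherwise $d(x_2),d(x_3)>h$. Since $L$ is a triangulation, the graph induced on $A_h$ separates $x_2$ from $x_3$ in $S^2$. It therefore contains a cycle $C$ that is nonzero in $H_1(S^2\setminus\{x_2,x_3\};\mathbb Z/2)$. For each vertex $y$ of $C$, choose a path $p_y$ that descends to $A_j$ and then runs within $A_j$ to a fixed base vertex. As $e=yy'$ ranges over the edges of $C$, the closed walks $p_y^{-1}e\,p_{y'}$ sum to $C$ modulo 2. So one of them separates $x_2$ from $x_3$. It has at most $2(h-j)$ vertices outside $A_j$, and adding them gives a separator.

Let $a_j$ be the number of unmarked vertices of $A_j$. We have shown that $a_{h-i}\ge s-2i$ for $0\le i\le h$. Since $a_0=0$, also $s\le2h$. Hence
$$\frac F2-1\ \ge\ \sum_{i\ge0}\max(s-2i,0)=\Big\lfloor\frac{(s+1)^2}{4}\Big\rfloor ,$$
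which gives $(s+1)^2\le2F$. ∎

**Lemma 4.2.** *There is a connected subgraph $K$ of $L$, with at most $\sqrt{2F}$ edges and no unmarked vertex of degree one, having the following property. After each marked vertex on $K$ is replaced by a small circle around it, the complement consists of three discs with one marked point each.*

*Proof.* Let $A$ be a separator with $s$ unmarked and $u$ marked vertices. If $u\ge2$, let $K$ be a simple path in $A$ joining two marked vertices, with unmarked interior. It has at most $s+1$ edges.

If $u\le1$, the other $3-u$ marked vertices lie in different faces of the graph induced on $A$. Take a spanning tree of this graph; it has $s+u-1$ edges. The remaining edges are dual to a spanning tree of the dual graph. We can therefore add $2-u$ of them so as to obtain $3-u$ faces, each containing one of those marked vertices. The result has $s+1$ edges. Finally, delete unmarked leaves as long as possible. ∎

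### 4.2 Joining spines

A *partition* of a sphere with three marked points is a connected trivalent graph whose complement consists of three open discs with one marked point each. By Euler's formula it has two vertices, so it is a theta graph or a handcuff graph.

**Lemma 4.3.** *Let $\Theta,\Theta'$ be partitions. There is a simple polyhedron in $S^2\times[0,1]$ with at most two true vertices, which is a product near the boundary with ends $\Theta\times0$ and $\Theta'\times1$. It cuts $S^2\times[0,1]$ into three standard balls, each containing one arc $x_i\times[0,1]$.*

*Proof.* A flip (Whitehead move) on its connecting edge turns a handcuff partition into a theta partition. The trace of a flip has one true vertex.

Any two theta partitions are related by a homeomorphism fixing the marked points. It can be chosen to preserve orientation, because a theta partition has a reflection preserving each face. The pure mapping class group of the thrice-marked sphere is trivial, so the two partitions are isotopic relative to the marked points.

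Take the trace of at most two flips and one isotopy. Each of the three complementary discs sweeps out a product containing its vertical arc. ∎

**Proposition 4.4.** *Let $Z$ be obtained by $m$ vertex sums from triangulated pairs having $N$ tetrahedra in total. Then $t(Z)\le N+8\sqrt{mN}+6m$.*

*Proof.* Let $P$ be the disjoint union of the dual spines, regarded as a subset of $Z$. Cut $Z$ open along $P$. We obtain standard balls and, for each sum, one shell $S^2\times[0,1]$ containing three vertical arcs of $G$.

Each end of a shell corresponds to one of the $2m$ summing vertices $v$. It carries the cellulation dual to the link $L_v$, and each of its faces is one side of a region of $P$. The three ends of edges of $G$ at $v$ mark three distinct vertices of $L_v$. If $L_v$ has $F_v$ triangles, then $\sum_vF_v\le4N$. Choose $K_v\subset L_v$ by Lemma 4.2, with $\ell_v\le\sqrt{2F_v}$ edges.

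We redraw $K_v$ as a partition $\Theta_v$. Each edge of $K_v$ crosses its dual edge once. Choose all these crossing points, for all $v$, to have distinct images in $P$. Identify each region of $P$ with the unit disc, with its point of $G$, if any, at the centre. In a face $f$ dual to a vertex of $K_v$ of degree $k_f$:

* draw radial segments from the $k_f$ crossing points to a concentric circle of radius $\rho_f\in(0,1)$;
* if the vertex is marked, add that whole circle;
* otherwise, add an arc of that circle containing all $k_f$ endpoints and ending at two of them.

By Lemma 4.2, the result $\Theta_v$ is a partition.

Suppose both sides $f,f'$ of one region are used, with $k_f\le k_{f'}$. Choose $\rho_f<\rho_{f'}$. The two drawings then cross transversely in at most $k_f\le(k_f+k_{f'})/2$ points. So the total number of double points in $P$ is at most $\frac12\sum_fk_f=\sum_v\ell_v$.

In each shell insert the polyhedron of Lemma 4.3, and attach it to $P$ along the two partitions. The union is a simple polyhedron whose complement consists of standard balls, so it is a spine of $Z$. Besides the $N$ true vertices of $P$, it has the following ones:

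* $\ell_v$ for each $v$, where $\Theta_v$ crosses triple lines of $P$;
* two for each $v$, at the vertices of $\Theta_v$;
* at most $\sum_v\ell_v$, at the double points;
* at most $2m$, inside the shells.

By the Cauchy–Schwarz inequality, their number is at most
$$2\sum_v\sqrt{2F_v}+6m\ \le\ 2\sqrt{2\cdot2m\cdot4N}+6m=8\sqrt{mN}+6m .\qquad∎$$

## 5. Proofs of Theorem A and Corollary C

*Proof of Theorem A.* Take the summing spheres disjoint. Cut $X$ along the ordinary and cyclic ones, and cap off. This gives orbifolds $Z_1,\dots,Z_k$, each obtained from some of the $X_i$ by vertex sums only. Let $Z_l$ involve $m_l$ sums, and let $T_l$ be the sum of $t(X_i)$ over its summands.

No partial sum contains a 1-pointed sphere, since such a sphere could be moved off the caps into $X$. So (F4) gives $t(X)=\sum_lt(Z_l)$.

By efficiency and (F3), every $X_i$ taking part in a vertex sum has $t(X_i)\ge1$. By Lemma 2.1, all vertex sums of these $X_i$ are reduced.

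We show by induction on $m_l$ that $t(Z_l)\ge T_l+m_l$. If $m_l\ge1$, split $Z_l$ along one summing sphere. By induction both capped sides have $t\ge1$. Hence neither is the trivial theta graph, and the sphere is essential. Proposition 3.1 completes the inductive step. Summing over $l$ gives $\delta\ge m$.

By (F2) and Proposition 4.4, $t(Z_l)\le T_l+8\sqrt{m_lT_l}+6m_l$; this is trivial if $m_l=0$. Since $\sum_l\sqrt{m_lT_l}\le\sqrt{mT}$, the upper bound follows. ∎

*Proof of Corollary C.* The weight $w$ is subadditive under all three kinds of sum, so $\Omega\ge0$. The graphs of the $X_i$ have at least $2m$ vertices in total, hence at least $3m$ edges. Thus $\sum c(X_i)\ge T+3m$, and
$$\delta\le8\sqrt{mT}+6m\le4T+10m\le4\sum_ic(X_i).$$
This proves the upper bound.

For the lower bound, start with $X_i$ and build the $Z_l$ containing it one summand at a time. Each step raises $t$ by at least 2, by Proposition 3.1. Distinct existing edges remain distinct, except that two edges at the summing vertex may be joined through a loop of the new summand. These two edges have the same order, which is at most 3 by the list of admissible triples. So $w$ falls by at most 2, and $c$ does not decrease. The remaining ordinary and cyclic sums decrease neither $t$ nor $w$. Hence $c(X)\ge c(X_i)$.

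Finally, take the cyclic sum of $n$ copies of the trefoil in $S^3$ with order $p$. If the trefoil has $t=t_0$, then
$$\frac{c(X)}{\sum c(X_i)}=\frac{nt_0+p-1}{n(t_0+p-1)}\longrightarrow\frac1n\qquad(p\to\infty).\qquad∎$$

## 6. The orbifolds $Y_r$ and their sums

### 6.1 Construction

Let $\omega=e^{2\pi i/3}$ and $W=\sqrt{-3}\,\mathbb Z[\omega]$. Call the points of $W$ *white* and those of $1+W$ *black*. The unit segments joining white to black points form a regular hexagonal *honeycomb*. Its hexagons are centred at the points of $-1+W$.

In the upper half-space model of $\mathbb H^3$, let $Q$ be the region on or above all unit hemispheres centred at points of $-1+W$. Its faces are ideal hexagons, its edges lie over the honeycomb edges, and its dihedral angles are $\pi/3$. It is tiled by two kinds of regular ideal tetrahedra:

* one spanned by $\infty$ and each triangle of the lattice $W$;
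* one spanned by each black vertex and its three white neighbours.

The group
$$\Lambda_r=\{z\mapsto\omega^kz+u:\ k\in\mathbb Z,\ u\in(1-\omega)rW\}$$
is a $(3,3,3)$ rotation group preserving the honeycomb and its colours. Its rotation centres are the points of $rW$, which we call *special*. It permutes the tetrahedra freely. Its covolume is $r^2$ times that of $W$, so there are $2r^2$ orbits of the first kind and $r^2$ of the second.

Let $O_r$ be the double of $Q/\Lambda_r$ along its boundary. It is the hyperbolic orbifold $\mathbb H^3/\Gamma_r$, where $\Gamma_r$ is the orientation-preserving subgroup of the group generated by $\Lambda_r$ and the reflections in the faces of $Q$. Its volume is $6r^2v_3$, where $v_3$ is the volume of the regular ideal tetrahedron. All its singular edges have order 3, and all its cusp sections are $S^2(3,3,3)$.

With its ideal points added, $Q/\Lambda_r$ is the cone on $\mathbb C/\Lambda_r\cong S^2$. So adding a point at each cusp of $O_r$ gives $S^3$ with a trivalent graph. Its vertices are the $\Lambda_r$-orbits of honeycomb vertices and the two copies $v_+,v_-$ of $\infty$. Each of $v_\pm$ is joined to the three special vertices.

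Let $Y_r$ be this pair with all orders equal to **2**. Since $t$ does not depend on the orders, we may use the order-3 geometry to study it. By construction, $Y_r$ has a triangulation with $6r^2$ tetrahedra.

The orbifold $Y_r$ is irreducible. Indeed, a finite-volume hyperbolic 3-orbifold has no bad 2-suborbifold and is irreducible, and each of its incompressible Euclidean 2-suborbifolds is parallel to a cusp section [BMP]. Applied to $O_r$, the first two properties say that $Y_r$ is reduced. A 3-pointed sphere gives an $S^2(3,3,3)$ in $O_r$. This is incompressible because it carries no essential simple closed curve. So it bounds a standard ball in $Y_r$.

For $m\ge0$, let $X=X_{r,m}$ be a chain of $m+1$ copies of $Y_r$, in which $v_+$ of each of the first $m$ copies is summed with $v_-$ of the next. This sum is efficient and has $\Omega=3m$. The pair $X$ is reduced by Lemma 2.1 and has underlying space $S^3$, so it satisfies (H). Its graph has no circles and more than two vertices. By (F2) and (F3), it has a triangulation $\mathcal T$ with $t(X)$ tetrahedra whose vertices are exactly those of the graph. Fix such a $\mathcal T$.

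### 6.2 Straightening

Delete the vertices of $X$ and give all its edges order 3. The resulting orbifold consists of $m+1$ copies of $O_r$, truncated at the summing cusps and glued along $\pi_1$-injective cusp sections. Let $\Gamma$ be its orbifold fundamental group, an iterated amalgamated product.

The universal cover is a manifold made of *blocks*, glued along horospherical *walls* in the pattern of the Bass–Serre tree. Each block $B$ is a copy of $\mathbb H^3$ minus disjoint open horoballs, and its stabilizer $\Gamma_B$ acts on it as $\Gamma_r$. Orient each copy of $\mathbb H^3$ compatibly with $X$.

Call a cusp point of $B$ a *gate* if its horoball was removed, and *free* otherwise. Then $\mathcal T$ lifts to an ideal triangulation $\widetilde{\mathcal T}$. Its vertex set $\mathcal V$ is the disjoint union of the sets of free cusp points of all blocks, and $\Gamma$ acts freely on its tetrahedra.

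For $x\in\mathcal V$, put $\pi_B(x)=x$ if $x$ belongs to $B$. Otherwise let $\pi_B(x)$ be the gate through which one leaves $B$ towards $x$. These maps are equivariant, and a free cusp point of $B$ is its own only preimage under $\pi_B$.

A face or tetrahedron is *centred at $B$* if its corners have pairwise distinct images under $\pi_B$. **It is centred at no more than one block.** To see this, let $B\ne B'$ and choose a wall separating them. Among any three corners, two lie on the same side of this wall, and so have the same image under $\pi_B$ or under $\pi_{B'}$.

If a tetrahedron $\sigma$ is centred at $B$, let $\pi_B\sigma$ be the oriented geodesic ideal tetrahedron spanned by the images of its corners, and let $\operatorname{vol}\sigma$ be its signed volume. If $\sigma$ is centred nowhere, put $\operatorname{vol}\sigma=0$. This function is $\Gamma$-invariant, so it is defined on the tetrahedra of $\mathcal T$.

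**Lemma 6.1.** *For each block $B$, the tetrahedra $\pi_B\sigma$, with $\sigma$ centred at $B$, cover almost every point of $\mathbb H^3$ with signed multiplicity one. Consequently*
$$\sum_{\sigma\in\mathcal T}\operatorname{vol}\sigma=6r^2(m+1)\,v_3. \tag{3}$$

*Proof.* By uniqueness of centres, the faces and tetrahedra centred at $B$ form finitely many $\Gamma_B$-orbits. Their images have vertices at cusp points, so they form a locally finite family in $\mathbb H^3$.

Each face centred at $B$ occurs twice, with opposite orientations, in the boundaries of tetrahedra. Suppose a tetrahedron has such a face but is not itself centred at $B$. Then it has exactly two such faces, with the same image and opposite orientations. It follows that $\sum\pi_B\sigma$ is a locally finite cycle. Its signed multiplicity is therefore a constant $\mu$ almost everywhere.

To compute $\mu$, place a free cusp point $a$ of $B$ at $\infty$. Let $\Lambda\cong\mathbb Z^2$ be the translation subgroup of its stabilizer. A sufficiently high horosphere meets only those $\pi_B\sigma$ that have $a$ as a vertex. It meets each of them in the Euclidean triangle spanned by the other three vertices.

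Let $S$ be the normal surface in $\widetilde{\mathcal T}$ that meets once each edge having exactly one end at $a$, and meets no other edge. Define a $\Lambda$-equivariant map $\phi\colon S\to\mathbb C$ by sending the point on an edge $ax$ to $\pi_B(x)$. Extend it affinely over normal arcs and triangles. The corners of a normal quadrilateral have at most two different images; map the quadrilateral into the segment joining them. Only tetrahedra centred at $B$ contribute images of positive area, and these images are the triangles above. So $\mu$ is the degree of the induced map $S/\Lambda\to\mathbb C/\Lambda$.

The surface $S$ and the link of $a$ together bound a $\Lambda$-cocompact region, namely the side of $S$ containing $a$, truncated at $a$. Since $\Lambda$ acts freely and $\mathbb C$ is contractible, $\phi$ extends equivariantly over this region. On the link of $a$, the extension induces a map of cusp tori that is the identity on the fundamental group $\Lambda$. That map has degree one, so $\mu=1$.

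To obtain (3), integrate the multiplicity over a fundamental domain of $\Gamma_B$, and sum over the $m+1$ orbits of blocks. ∎

The volume of an ideal tetrahedron is a continuous function of its dihedral angles, including degenerate ones. It attains its maximum $v_3$ only at the regular tetrahedron [Th, Chapter 7]. Taking $m=0$ in (3) gives $t(Y_r)\ge6r^2$, and hence
$$t(Y_r)=6r^2 .$$
For $X_{r,m}$, the right side of (3) is therefore $Tv_3$.

## 7. Proof of Theorem B(1)

Let $m\ge1$, and let $\varepsilon>0$ be small. Below, $o(1)$ denotes a quantity bounded by a function of $\varepsilon$ alone that tends to zero with $\varepsilon$. We impose finitely many smallness conditions on $\varepsilon$, none depending on $r$, $m$ or $\mathcal T$.

Call a tetrahedron *good* if it is centred at some block, and its image is positively oriented with all dihedral angles within $\varepsilon$ of $\pi/3$. Otherwise call it *bad*. There is $\eta=\eta(\varepsilon)\in(0,1]$ such that every bad tetrahedron has $\operatorname{vol}\sigma\le(1-\eta)v_3$. By (3),
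$$\delta\ \ge\ \eta\cdot\#\{\text{bad tetrahedra of }\mathcal T\}. \tag{4}$$
Call a vertex *clean* if all tetrahedra with a corner at it are good. We shall find many vertices that are not clean.

Fix a block $B$ lying over one of the first $m$ copies of $Y_r$. Use the coordinates of §6.1, with $\infty$ lying over $v_+$. Then $\infty$ is a gate, $\Lambda_r\subset\Gamma_B$, and the honeycomb vertices are free cusp points. The geodesics over honeycomb edges are lifts of edges of the graph, so they are edges of $\widetilde{\mathcal T}$.

At a non-special honeycomb vertex $a$, use the coordinate
$$\zeta_a(z)=\frac1{z-a}.$$
It sends the three neighbours of $a$ to the vertices of an equilateral triangle of side $\sqrt3$, centred at $\zeta_a(\infty)=0$. The cusp section at $a$ is the double of this triangle. Its area is $6A$, where $A=\sqrt3/4$ is the area of a unit equilateral triangle.

Let $F_a$ be the number of triangles in the link of the image of $a$ in $\mathcal T$. It is even and at least 2.

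**Lemma 7.1.** *If $a$ is clean, then $\zeta_a\circ\pi_B$ identifies its link in $\widetilde{\mathcal T}$ with a Euclidean triangulation $\mathcal L_a$ of $\mathbb C$. This triangulation is invariant under the stabilizer of $a$, and all its angles are $\pi/3+o(1)$.*

*Proof.* Two good tetrahedra sharing a face are centred at the same block, because the face has only one centre. The link of $a$ is connected, so all tetrahedra at $a$ have the same centre. By Lemma 6.1, applied near the cusp $a$, this centre is $B$.

The surface $S$ in the proof of that lemma is now the link of $a$. The map $S/\Lambda\to\mathbb C/\Lambda$ is affine and orientation-preserving on each triangle, so it is a branched covering. It has degree one, so it is a homeomorphism. ∎

**Lemma 7.2.** *Let $a,b$ be adjacent, non-special, clean honeycomb vertices. Then $(F_a,F_b)$ is $(6,6)$, $(2,18)$ or $(18,2)$. Moreover, every edge of $\mathcal L_a$ has length $\sqrt{6/F_a}+o(1)$.*

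*Proof.* Let $\lambda$ be the length of an edge of $\mathcal L_a$. Starting at this edge, choose $\min(F_a,20)$ distinct triangles of the cusp section, each after the first adjacent to an earlier one. Each has area $(1+o(1))\lambda^2A$. Therefore
$$\lambda^2\min(F_a,20)\le6+o(1),\qquad\text{and}\qquad\lambda^2F_a=6+o(1)\ \text{ if }F_a\le20. \tag{5}$$
The same holds at $b$.

Take a face $abx$ containing the honeycomb edge $ab$, and put $z=\pi_B(x)$. Since $|a-b|=1$, this face gives edges of $\mathcal L_a$ and $\mathcal L_b$ of lengths
$$\lambda_a=|\zeta_a(z)-\zeta_a(b)|=\frac{|z-b|}{|z-a|},\qquad\lambda_b=\frac{|z-a|}{|z-b|}.$$
Both equal 1 if $z=\infty$. In all cases $\lambda_a\lambda_b=1$.

Since $F_b\ge2$, (5) gives $\lambda_b^2\le3+o(1)$. So $\lambda_a^2\ge\frac13-o(1)$, and (5) then gives $F_a\le18$. By symmetry $F_b\le18$. The second part of (5) now gives the assertion about lengths, and also $F_aF_b=36+o(1)$. Thus $F_aF_b=36$, with both factors even. ∎

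Call an edge of $\widetilde{\mathcal T}$ from $a$ to $x$ *high at $a$* if $|\pi_B(x)-a|>5$, allowing $\pi_B(x)=\infty$. Equivalently, the corresponding vertex of $\mathcal L_a$ lies within distance less than $1/5$ of 0.

In the situation of Lemma 7.2, all triangles of $\mathcal L_a$ have altitudes at least $\frac12-o(1)$. So distinct vertices of $\mathcal L_a$ are more than $2/5$ apart. Hence **there is at most one high edge at $a$.**

**Lemma 7.3.** *Suppose that the honeycomb vertices $a,a',b$ below are non-special and clean.*

1. *If $a,b$ are adjacent and $F_a=F_b=6$, then there are high edges at $a$ and at $b$ with the same other end in $\mathcal V$.*
2. *If $F_b=2$ and $a,a'$ are two neighbours of $b$, then there are high edges at $a$ and at $a'$ with the same other end in $\mathcal V$.*

*Proof.* (1) In $\mathcal L_a$ all lengths are $1+o(1)$ and all angles are $\pi/3+o(1)$. So every vertex has valence six, and on the disc $|\zeta|\le5$ the triangulation is $o(1)$-close to a unit equilateral one.

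Let $b'$ be another neighbour of $a$. The vertices $\zeta_a(b)$ and $\zeta_a(b')$ are at distance $\sqrt3$, so they are the opposite tips of two adjacent triangles. Their two common neighbours are $o(1)$-close to the two points at unit distance from both. One of those points is 0. Hence there is a face $abx$ with $\zeta_a(\pi_Bx)=o(1)$. Its edges $ax$ and $bx$ are high.

(2) Let $a''$ be the third neighbour of $b$. The link of the image of $b$ in $\mathcal T$ has only three vertices, which must be its cone points. So the vertices of $\mathcal L_b$ form the triangular lattice of side $\sqrt3$ containing $\zeta_b(a),\zeta_b(a'),\zeta_b(a'')$. All edges have length $\sqrt3+o(1)$, so $\mathcal L_b$ is the equilateral triangulation of this lattice. In particular, $baa'a''$ is a tetrahedron of $\widetilde{\mathcal T}$.

Let $xaa'a''$ be the tetrahedron on the other side of its face $aa'a''$. It has a corner at $a$, so it is good and centred at $B$. Exactly two ideal points complete $a,a',a''$ to a regular tetrahedron, namely $b$ and $\infty$. Both tetrahedra are positively oriented, so their images lie on opposite sides of the common face. Hence $\zeta_b(\pi_Bx)=o(1)$, and the edges $ax$ and $a'x$ are high. ∎

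Deleting the horizontal edges of the honeycomb leaves disjoint bi-infinite zigzag paths $\gamma_k$, $k\in\mathbb Z$. Here $\gamma_k$ contains the white vertices with real part $3k/2$. Each $\gamma_k$ is invariant under the translation
$$g(z)=z+3r\sqrt{-3},$$
which belongs to $\Lambda_r$. Special vertices lie only on those $\gamma_k$ with $r\mid k$.

**Lemma 7.4.** *If $r\nmid k$, then $\gamma_k$ contains a vertex that is not clean.*

*Proof.* Suppose all its vertices are clean. By Lemma 7.2, the numbers $F_a$ along $\gamma_k$ either all equal 6 or alternate between 2 and 18. In both cases, Lemma 7.3 and the uniqueness of high edges show that the high edges at all $a\in\gamma_k$ with $F_a\ge6$ end at a single vertex $x\in\mathcal V$. The translation $g$ permutes these edges, so $gx=x$.

But $g$ fixes no element of $\mathcal V$. It stabilizes the wall at the gate $\infty$, and hence both blocks $B,B'$ adjacent to that wall. It has infinite order, so on each of them it acts as a parabolic whose only fixed point is the gate of this wall. If $x$ lies on the $B$ side of the wall, then $\pi_B(x)$ is not that gate, so $g$ moves it. If $x$ lies on the $B'$ side, the same applies to $\pi_{B'}(x)$. This is a contradiction. ∎

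Choose a vertex that is not clean on each of $\gamma_1,\dots,\gamma_{r-1}$. Translations in $\Lambda_r$ preserve $k$ modulo $r$, so no two chosen vertices differ by such a translation. The translations have index 3 in $\Lambda_r$. The chosen vertices therefore give at least $(r-1)/3$ distinct vertices of this copy of $Y_r$.

This holds in each of the first $m$ copies. A bad tetrahedron has at most four vertices, so (4) gives
$$\delta\ \ge\ \frac{\eta\,m(r-1)}{12}.$$
For $r\ge2$ this implies $\delta\ge\eta mr/24$. For $r=1$ the same inequality follows from $\delta\ge m$. Finally,
$$\sqrt{mT}=r\sqrt{6m(m+1)}\le\sqrt{12}\,mr .$$
So $\delta\ge\kappa\sqrt{mT}$ with $\kappa=\eta/84$. ∎

## 8. Proof of Theorem B(2)

View $S^3$ as the join $S^1*S^1$. Let $H$ be the handcuff graph formed by the two circles and one join segment, with all orders 2. This is the one-tetrahedron graph of [HHMP, Example 2.1]. By [HHMP], it is reduced and has $t(H)=1$.

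It is also irreducible. An essential 3-pointed sphere would split it into two reduced pairs with $t=0$, by Lemma 2.1 and Proposition 3.1. By (F3) these would be trivial theta graphs, so the sphere would not be essential.

A vertex sum with $H$ has the following local description. At a vertex with legs $e_0,e_1,e_2$, join $e_0$ to $e_1$ by an unknotted arc $\alpha$, and let $e_2$ end on a small meridian circle of $\alpha$.

Let $P$ be the spine of $Y_r$ dual to the triangulation in §6.1. The link of each of the $r^2$ black vertices $a$ is the double of a triangle. So the boundary of the complementary ball $B_a$ is divided by a theta graph into three faces, each met by one leg.

Perform the sum with $H$ inside $B_a$. The arc $\alpha$, extended to $\partial B_a$, cobounds a disc $E\subset B_a$ with an arc $\beta\subset\partial B_a$ that crosses the theta graph once. We can choose $E$ so that the meridian circle pierces it once and $e_2$ misses it. Modify $P$ as follows, in a variant of the construction in [P1, Proposition 6.1]:

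* add a thin tube around $\alpha$, passing inside the meridian circle, and delete its two end discs from $P$;
* add one cross-sectional disc of the tube;
* add the part of $E$ outside the tube.

The two halves of the inside of the tube merge with the neighbouring standard balls, prolonging their legs. The rest of $B_a$ is a solid torus whose core is the meridian circle, and $E$ cuts it into a ball containing an unknotted Y. So the result is a spine of the sum.

It has two new true vertices. One is where $\beta$ crosses a triple line of $P$, and the other is where $E$ meets the boundary of the cross-sectional disc.

No edge joins two black vertices. Modifications at different black vertices therefore use different regions of $P$, and can be made simultaneously. Doing so at $m\le r^2$ of them gives an efficient sum $X$ with
$$t(X)\le6r^2+2m=T+m .$$
It is reduced by Lemma 2.1 and has underlying space $S^3$, so it satisfies (H). Theorem A gives the opposite inequality, so $\delta=m$. ∎
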